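\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathcal{E}}

\title{A Short Proof of the Optimality Conditions for Transmitter-Receiver Energy Harvesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A link is considered whose transmitter and receiver both run on harvested energy, and over which a fixed number of bits must be delivered as early as possible. For unlimited batteries, Satpathi, Nagda and Vaze found necessary and sufficient conditions for an offline policy to be optimal. A short, self-contained proof of their theorem is given. The finish time determines when the receiver should be on, and both directions then rest on one tangent-line inequality. The same argument solves the problem with any number of energy arrivals at the receiver. A short proof that the optimal online competitive ratio is two is also given.
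\end{abstract}

\section{Introduction}
Scheduling with harvested energy is well understood when only the transmitter harvests. Yang and Ulukus \cite{YU} showed that the fastest way to deliver a given number of bits is to let the energy spent follow a string pulled tight under the harvest curve, a picture that appears earlier in \cite{ZM}. In \cite{TY,OTYUY}, this problem is related to that of sending the most bits by a deadline. When future arrivals are unknown, a $2$-competitive algorithm is given in \cite{Vaze}, the factor $2$ is shown to be tight in \cite{ZZN}, and data arrivals are added in \cite{RMA}.

Satpathi, Nagda and Vaze \cite{SNV} let the receiver harvest as well. The receiver draws a fixed power while it listens, so its energy is a budget of time, and a policy must decide when to spend that budget. Their central result \cite[Theorem 1]{SNV}, on which both of their offline algorithms rest, characterizes the optimal policy when the receiver has one energy arrival. Necessity is proved there through six lemmas, one of which is a perturbation estimate that assumes the rate per unit power to be convex. Sufficiency is a comparison in three cases, the last of which deforms a competing policy continuously. The short version \cite{NSV} omits the proof of sufficiency, and we know of no other proof.

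In this paper, we prove the theorem by fixing the finish time $T$ first. Postponing a transmission never violates an energy constraint, so the receiver may as well be on during one interval that ends at $T$ and is as long as its budget allows. On that interval, the tight string is the unique policy that sends the most bits. Hence an optimal policy is a tight string. Conversely, a policy that finishes earlier than such a string with the same number of bits must be the same string played early. This is impossible if the string empties the battery along the way. No perturbation or case analysis is needed, and the extra convexity assumption disappears.

The ingredients are known. The tight string is from \cite{ZM,YU}, the use of a deadline is from \cite{TY,OTYUY}, and the removal of breaks by postponement is from \cite[Lemma 2]{SNV}. The tangent-line computation is the usual proof of Karamata's inequality, and amounts to writing down the multipliers of directional water-filling \cite{OTYUY}. Our contribution is the way they are combined, and we prove each one where it is used.

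Next, we allow many arrivals at the receiver. Only the formula for the left end of the interval changes. This gives an optimal offline algorithm, which takes the place of the three-stage procedure $\mathsf{OFF}$ of \cite{SNV}, and a short proof of the reduction in \cite[Theorem 3]{SNV}. Finally, we prove the online results \cite[Theorems 4 and 5]{SNV}. The finite-battery model of \cite{SNV} is not treated here.

\section{System Model}
The transmitter receives energy $\E_j>0$ at epochs $0=\tau_0<\tau_1<\cdots$. The receiver gains $\Gamma_j>0$ units of \textit{on} time at epochs $0=r_0<r_1<\cdots$. A bounded interval contains finitely many epochs, and storage is unlimited. We write $\E(t),\Gamma(t)$ for the totals received in $[0,t]$, and $\E(t^-),\Gamma(t^-)$ for those received in $[0,t)$.

Power $p$ yields rate $g(p)$, where $g$ is continuous, increasing, unbounded and strictly concave,\footnote{Strictness is explicit in \cite{YU} and implicit in the exchange arguments of \cite{SNV}. Theorem \ref{thm:main} needs it. Suppose that each end has one arrival and that $g$ is affine near the optimal constant power. Then a slightly higher power followed by a slightly lower one is optimal too.} with $g(0)=0$ and $g(p)/p\to0$ as $p\to\infty$. Thus $g(p)/p$ is strictly decreasing. We do not assume that it is convex, or that $g$ is differentiable.

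A policy $X=\{\bm p,\bm s,N\}$ uses power $p_i\ge0$ on $[s_i,s_{i+1})$ for $1\le i\le N$, with $s_1\ge0$ and $p_1,p_N>0$, and is silent at other times. Its finish time is $s_{N+1}$, and it sends $B(X)=\sum_i g(p_i)(s_{i+1}-s_i)$ bits. It has \textit{no breaks} if every $p_i$ is positive. The receiver is on exactly when the power is positive. Let $U(t)$ and $C(t)$ be the energy and the \textit{on} time used by time $t$. As in \cite{SNV}, the list $s_2,\dots,s_N$ consists of the instants in $(s_1,s_{N+1})$ at which the power changes, together with the epochs $\tau_j$ in that interval at which $U(\tau_j)=\E(\tau_j^-)$.

A policy is \textit{admissible} if, for all $t\ge0$,
\begin{align}
U(t)&\le\E(t^-),\label{eq:energy}\\
C(t)&\le\Gamma(t^-).\label{eq:time}
\end{align}
Since $U$ and $C$ are continuous, this is the same as $U\le\E$ and $C\le\Gamma$. A policy is \textit{feasible} if it is admissible and sends the required number $B_0>0$ of bits. It is \textit{optimal} if it has the least finish time among all feasible policies, with or without breaks. We assume throughout that a feasible policy exists.

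By Jensen's inequality, a policy $X$ that uses energy at most $e>0$ and \textit{on} time at most $\ell>0$ satisfies
\begin{equation}\label{eq:jensen}
B(X)\le \ell\, g(e/\ell),
\end{equation}
with equality only if it uses power $e/\ell$ for a total time $\ell$.

\section{OPTIMAL OFFLINE POLICY WITH ONE ENERGY ARRIVAL AT THE RECEIVER}
\label{sec:single}
In this section, all arrivals are known in advance, and the receiver has only its initial budget $\Gamma_0$. Call a policy \textit{taut} if it has no breaks, satisfies \eqref{eq:energy}, and
\begin{align}
&p_1\le p_2\le\cdots\le p_N,\label{eq:mono}\\
&s_2,\dots,s_N\in\{\tau_j\},\qquad U(s_i)=\E(s_i^-)\quad\text{for }2\le i\le N+1.\label{eq:touch}
\end{align}
Lemma \ref{lem:taut} shows that a taut policy makes the best use of the interval it occupies.

\begin{lemma}\label{lem:taut}
For $0\le a<T$, there is a taut policy that starts at $a$ and finishes at $T$. Any such policy sends strictly more bits than every other policy that satisfies \eqref{eq:energy} and is silent outside $[a,T]$. In particular, it is unique.
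\end{lemma}

\begin{proof}
Take the points $(a,0)$, $(T,\E(T^-))$, and $(\tau_j,\E(\tau_j^-))$ for $a<\tau_j<T$. Let $U$ on $[a,T]$ be the lower boundary of their convex hull. Its slopes are non-decreasing, and they are positive because every point but the first has positive height. Its corners are among the given points, so \eqref{eq:touch} holds. For $t\in(a,T]$, let $t'$ be the least abscissa of a given point with $t'\ge t$. No energy arrives in $[t,t')$, so $U(t)\le U(t')\le\E(t'^-)=\E(t^-)$. Thus $U$ defines a taut policy.

Now let $X=\{\bm p,\bm s,N\}$ be any taut policy on $[a,T]$, let $Y\ne X$ be as in the statement, and put $\Delta=U_Y-U_X$. Then $\Delta(s_1)=0$, and $\Delta(s_i)\le0$ for $i\ge2$ by \eqref{eq:energy} and \eqref{eq:touch}. Let $\lambda_i$ be the right derivative of $g$ at $p_i$, and let $\lambda_{N+1}=0$. By \eqref{eq:mono}, $\lambda_1\ge\cdots\ge\lambda_{N+1}$. Strict concavity gives $g(y)-g(p_i)<\lambda_i(y-p_i)$ for $y\ne p_i$. Take $y$ to be the power of $Y$, integrate over each $[s_i,s_{i+1})$, and sum by parts:
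\[
B(Y)-B(X)<\sum_{i=1}^N\lambda_i\bigl(\Delta(s_{i+1})-\Delta(s_i)\bigr)
=\sum_{i=1}^N(\lambda_i-\lambda_{i+1})\,\Delta(s_{i+1})\le0.\qedhere
\]
\end{proof}

For $T>0$, put $a(T)=\max(T-\Gamma_0,0)$, and let $X_T$ be the taut policy on $[a(T),T]$. It lasts at most $\Gamma_0$, so it is admissible. Lemma \ref{lem:delay} compares it with every policy that finishes by $T$.

\begin{lemma}\label{lem:delay}
Let $Y$ be admissible with finish time $T-\delta$, where $\delta\ge0$. Then $B(Y)\le B(X_T)$. If equality holds, then
\begin{equation}\label{eq:early}
U_Y(t)\ge U_{X_T}(t+\delta)\quad\text{for all }t\ge0,
\end{equation}
and if in addition $\delta=0$ and $Y$ has no breaks, then $Y=X_T$.
\end{lemma}

\begin{proof}
Slide the pieces of $Y$ with positive power to the right, keeping their order, until they form one block that ends at $T$. Call the result $Z$. Each piece is delayed by at least $\delta$, so $U_Z(t)\le U_Z(t+\delta)\le U_Y(t)$, and $Z$ satisfies \eqref{eq:energy}. The block has length at most $\min(\Gamma_0,T)$, so it lies in $[a(T),T]$. By Lemma \ref{lem:taut}, $B(Y)=B(Z)\le B(X_T)$, with equality only if $Z=X_T$. Finally, $Z=Y$ if $\delta=0$ and $Y$ has no breaks.
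\end{proof}

The statement of the theorem involves an epoch $\tau_q$ introduced in \cite{SNV}. Let $\tau_n$ be the first epoch with $\Gamma_0\,g(\E(\tau_n)/\Gamma_0)\ge B_0$, which exists by \eqref{eq:jensen}. Since $g(p)/p$ decreases to $0$, there is a unique $p_c\ge\E(\tau_n)/\Gamma_0$ with $g(p_c)/p_c=B_0/\E(\tau_n)$. Put
\[
R=\max_{0\le k\le n}\Bigl(\tau_k-\frac{\E(\tau_k^-)}{p_c}\Bigr),\qquad
S=R+\frac{\E(\tau_n)}{p_c},\qquad L(t)=p_c(t-R),
\]
and let $\tau_q$ be the first epoch that attains the maximum. Then $0\le R\le\tau_q\le\tau_n$, $S-R\le\Gamma_0$, and
\begin{equation}\label{eq:line}
L(t)\le\E(t^-)\quad\text{for }0\le t\le S,\qquad L(\tau_q)=\E(\tau_q^-).
\end{equation}
Indeed, for $t\le\tau_n$ the first epoch $\tau_k\ge t$ gives $L(t)\le L(\tau_k)\le\E(\tau_k^-)=\E(t^-)$, and for $\tau_n<t\le S$ we have $L(t)\le L(S)=\E(\tau_n)\le\E(t^-)$. So power $p_c$ on $[R,S]$ is a feasible policy. It cannot be started earlier, and $\tau_q$ is the first epoch in $[R,S]$ that finds its battery empty, which is how $\tau_q$ is described in \cite{SNV}.

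We can now prove the main theorem. As in \cite{SNV}, it describes policies without breaks. This loses nothing, since the sliding in Lemma \ref{lem:delay} removes breaks without changing the finish time.

\begin{theorem}[{\cite[Theorem 1]{SNV}}]\label{thm:main}
Let $X=\{\bm p,\bm s,N\}$ have no breaks and satisfy \eqref{eq:energy}. Then $X$ is optimal if and only if it satisfies \eqref{eq:mono}, \eqref{eq:touch}, and
\begin{align}
&B(X)=B_0,\label{eq:bits}\\
&s_{N+1}-s_1=\Gamma_0\ \text{ if }s_1>0,\qquad s_{N+1}\le\Gamma_0\ \text{ if }s_1=0,\label{eq:window}\\
&\tau_q\in\bm s,\ \text{ with }\ U(\tau_q)=\E(\tau_q^-).\label{eq:pin}
\end{align}
At most one policy without breaks is optimal.
\end{theorem}

\begin{proof}
Put $T=s_{N+1}$. Condition \eqref{eq:window} says that $s_1=a(T)$, so \eqref{eq:mono}, \eqref{eq:touch} and \eqref{eq:window} together say that $X=X_T$. Hence $X$ is feasible on either side of the equivalence. By \eqref{eq:jensen} and the choice of $n$, the energy that arrives before $\tau_n$ cannot carry $B_0$ bits. Therefore $T>\tau_n\ge\tau_q$.

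\textit{Necessity.} Let $X$ be optimal. If $X\ne X_T$, then $B(X_T)>B_0$ by Lemma \ref{lem:delay}, and stopping $X_T$ after $B_0$ bits gives an earlier finish. So $X=X_T$. This proves uniqueness and every condition except \eqref{eq:pin}.

Optimality also gives $T\le S$, so $s_1=a(T)\le R\le\tau_q<T$. We have $U\ge L$ at $s_1$, because $L(s_1)\le0$, and at every other $s_i$, by \eqref{eq:touch} and \eqref{eq:line}. Both functions are affine between these points, so $U(\tau_q)\ge L(\tau_q)=\E(\tau_q^-)$. By \eqref{eq:energy}, equality holds, and hence $\tau_q\in\bm s$.

\textit{Sufficiency.} Let the conditions hold, so that $X=X_T$ and $s_1\le\tau_q<T$. Suppose that a feasible policy $Y$ finishes at $T-\delta$ with $\delta>0$. Since $B(Y)=B_0=B(X_T)$, \eqref{eq:early} gives
\[
U_Y(\tau_q)\ge U_X(\tau_q+\delta)>U_X(\tau_q)=\E(\tau_q^-),
\]
which contradicts \eqref{eq:energy}.
\end{proof}

\begin{remark}
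In \cite{SNV}, condition \eqref{eq:pin} is printed as $\tau_q\in\bm s$, and the equality appears in the lemma from which the condition is drawn. The equality is automatic unless $\tau_q=s_1>0$, and that case has to be excluded. For example, let $\Gamma_0=\E_0=\E_1=\tau_1=1$ and $B_0=g(2)$, so that $\tau_q=1$. Power $2$ on $[1,2]$ meets every other requirement, but power $2$ on $[1/2,3/2]$ finishes sooner.
\end{remark}

{\it Discussion:} The proof separates two roles. Conditions \eqref{eq:mono}, \eqref{eq:touch} and \eqref{eq:window} say that $X$ sends as many bits as possible by its own finish time. With a limited receiver budget, this maximum can stay constant over a range of deadlines, as it does on $[3/2,2]$ in the example. Condition \eqref{eq:pin} selects the first of them.

\section{OFFLINE ALGORITHM WITH MANY ENERGY ARRIVALS AT THE RECEIVER}
We now allow arbitrary arrivals at the receiver. Redefine
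\begin{equation}\label{eq:a}
a(T)=\sup_{0\le t\le T}\bigl(t-\Gamma(t^-)\bigr).
\end{equation}
This function is continuous, non-decreasing and piecewise linear, with $0\le a(T)<T$ for $T>0$. For a single arrival, it is the function used above. Let $X_T$ again be the taut policy on $[a(T),T]$. Lemma \ref{lem:many} shows that nothing else has to change.

\begin{lemma}\label{lem:many}
With \eqref{eq:a}, the policy $X_T$ is admissible and Lemma \ref{lem:delay} holds.
\end{lemma}

\begin{proof}
On $[a(T),T]$, the policy $X_T$ has $C(t)=t-a(T)\le\Gamma(t^-)$, so it is admissible. Any admissible $Y$ is silent for at least $t-\Gamma(t^-)$ time in $[0,t]$, and hence for at least $a(T)$ time in $[0,T]$. So the block $Z$ lies in $[a(T),T]$. The proof of Lemma \ref{lem:delay} used the receiver constraint for nothing else.
\end{proof}

Put $D(T)=B(X_T)$ and $D(0)=0$. This is the analogue of the maximum departure curve of \cite{OTYUY}. Theorem \ref{thm:many} uses it to construct the optimal policy.

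\begin{theorem}\label{thm:many}
The function $D$ is continuous and non-decreasing, and $T^*=\min\{T:D(T)=B_0\}$ exists. The policy $X_{T^*}$ is optimal, and it is the only optimal policy without breaks.
\end{theorem}

\begin{proof}
Let $0<h\le T$. By Lemma \ref{lem:many}, $D(T-h)\le D(T)$, and $X_T$ sends at most $D(T-h)$ bits before time $T-h$. Applying \eqref{eq:jensen} to the rest of $X_T$ gives
\[
0\le D(T)-D(T-h)\le h\,g\bigl(\E(T)/h\bigr).
\]
The right side tends to $0$ with $h$, uniformly for bounded $T$, so $D$ is continuous. If a feasible policy finishes at $T$, then $D(T)\ge B_0$, so $T^*$ exists and $T^*\le T$. Thus the feasible policy $X_{T^*}$ is optimal. Uniqueness is the equality case of Lemma \ref{lem:delay}.
\end{proof}

Each value of $D$ takes one convex hull computation, so bisection finds $T^*$ to any accuracy. If scalar equations may be solved exactly, as in \cite{SNV}, the following finite procedure finds it.

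\textit{Step 1:} Find $H$ with $D(H)\ge B_0$ by doubling. Cut $[0,H]$ at the epochs $\tau_j$, at the corners of $a$, and wherever $a$ first reaches some $\tau_j$. Between cuts, the points in Lemma \ref{lem:taut} have fixed heights and abscissae that are affine in $T$. So the determinant that gives the orientation of any three of them is affine in $T$.

\textit{Step 2:} Cut again wherever one of these determinants changes sign. The number of pieces is polynomial in the number of arrivals before $H$. Inside each piece the hull keeps the same corners, so $D$ is a fixed sum of terms $\ell g(e/\ell)$, with $e$ constant and $\ell$ affine in $T$.

\textit{Step 3:} Find the first piece at whose right end $D\ge B_0$. Take the least solution $T^*$ of $D(T)=B_0$ on that piece, and return $X_{T^*}$.

Theorem \ref{thm:many} also justifies algorithm $\mathsf{OFFM}$ of \cite{SNV}. The time $O_i=a(r_i)$ is the earliest from which the receiver can stay on for $\Gamma(r_i)$ without a break. If $r_i$ is the last arrival, put $r_{i+1}=O_{i+1}=\infty$. Let $P_i$ be the problem in which the receiver gets a single budget $\Gamma(r_i)$ at time $O_i$. When $P_i$ is feasible, let $Y_i$ be its optimal policy without breaks. Algorithm $\mathsf{OFFM}$ returns the first $Y_i$ that starts no later than $O_{i+1}$.

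\begin{corollary}[{\cite[Theorem 3]{SNV}}]
$\mathsf{OFFM}$ terminates and returns $X_{T^*}$.
\end{corollary}

\begin{proof}
A policy feasible for $P_i$ has $C(t)\le\max(t-O_i,0)\le\Gamma(t^-)$ for $t\le r_i$, and $C(t)\le\Gamma(r_i)$ afterwards. So it is feasible for the original problem. By uniqueness, $Y_i=X_{T^*}$ whenever $X_{T^*}$ is feasible for $P_i$.

Let $r_k<T^*\le r_{k+1}$. Then $a(T^*)=\max(O_k,T^*-\Gamma(r_k))\le O_{k+1}$. Hence $Y_k=X_{T^*}$, and the algorithm stops at some $i\le k$. If $i<k$, then $X_{T^*}$ starts at or after $O_{i+1}$. It finishes no later than $Y_i$, and hence by $O_{i+1}+\Gamma(r_i)$. So it is feasible for $P_i$, and again $Y_i=X_{T^*}$.
\end{proof}

{\it Discussion:} For a given deadline, the whole arrival sequence at the receiver matters only through $a(T)$, the idle time that it forces. This is why many arrivals are no harder to analyze than one.

\section{OPTIMAL ONLINE ALGORITHM}
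In this section, an algorithm learns of each arrival only when it occurs. Its competitive ratio is the supremum, over feasible inputs, of its finish time divided by $T^*$. The finish time is infinite if the bits are never delivered.

Algorithm $\mathsf{ON}$ of \cite{SNV} waits until the first time $t_0$ with $\Gamma(t_0)\,g(\E(t_0)/\Gamma(t_0))\ge B_0$. At $t_0$, and at each later arrival at the transmitter until it finishes, it makes a new \textit{plan}. If $B_{\rm rem}$ bits and $E_{\rm rem}$ energy remain, the plan is to exhaust both together, at the constant power $l$ with $g(l)/l=B_{\rm rem}/E_{\rm rem}$. Our proof of the upper bound follows \cite{SNV}, with a count of bits per unit energy in place of the induction used there.

\begin{theorem}[{\cite[Theorem 4]{SNV}}]\label{thm:upper}
On every feasible input, $\mathsf{ON}$ finishes strictly before $2T^*$.
\end{theorem}

\begin{proof}
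Let $T=T^*$ and $e=\E(T^-)$. Applying \eqref{eq:jensen} to the optimal policy with $\ell=\Gamma(T^-)$ shows that $t_0<T$. Applying it with $\ell=T$ shows that $B_0\le Tg(e/T)$.

By the choice of $t_0$, the first power exists and is at least $\E(t_0)/\Gamma(t_0)$, so the first plan lasts at most $\Gamma(t_0)$. The ratio $B_{\rm rem}/E_{\rm rem}$ is constant while a plan is followed. An arrival lowers it, which raises the power and brings the planned finish forward. So $\mathsf{ON}$ is feasible, and in particular it does not finish before $T$.

Let $l$ be the power of the last plan made before $T$. This plan and the transmission that precedes it together send $B_0$ bits with energy $e$, at powers at most $l$. Hence $e\,g(l)/l\le B_0\le Tg(e/T)$, which gives $l\ge e/T$. The plan begins before $T$ and lasts at most $e/l\le T$, and later plans only finish sooner.
\end{proof}

For the lower bound, we borrow from \cite{SNV} the idea of an input with no slack, which forces the choice of power. The bound there is evaluated numerically for a logarithmic rate. We use two such inputs that force different powers, which gives an exact argument for every $g$ and $B_0$.

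\begin{theorem}[{\cite[Theorem 5]{SNV}}]
Every online algorithm has competitive ratio at least $2$. Hence $\mathsf{ON}$ is an optimal online algorithm.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$, and define $p'<p$ by $g(p)=(1+\epsilon)g(p')=B_0$. Since $g(p')/p'>g(p)/p$, the energy $e=(1+\epsilon)p'$ is less than $p$. Consider two inputs with $\E_0=e$, $\Gamma_0=1$, and one further arrival, at time $1$. In the first, the transmitter gets energy $p-e$. In the second, the receiver gets \textit{on} time $\epsilon$. Power $p$ on $[1,2]$ is feasible for the first input, and power $p'$ on $[0,1+\epsilon]$ is feasible for the second.

On either input, sending $B_0$ bits requires equality in \eqref{eq:jensen}. So the only positive power that may be used is $p$ on the first input and $p'$ on the second. The inputs agree before time $1$, so an algorithm that finishes on both is silent until then. On the second input it must then transmit for time $1+\epsilon$. Its ratio is therefore at least $(2+\epsilon)/(1+\epsilon)$. Let $\epsilon\to0$.
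\end{proof}

{\it Discussion:} The lower bound also holds for randomized algorithms. If the expected finish time is finite on both inputs, then almost every choice of the random bits finishes on both, and the argument applies to each such choice.

\section{Conclusions}
With unlimited batteries, a harvesting receiver affects the offline problem only by fixing the interval that is available before each deadline. Given this interval, the optimality conditions of \cite{SNV} follow from the uniqueness of the tight string, and so does an optimal algorithm for arbitrary arrivals. The proof depends on the freedom to postpone a transmission. A finite battery may overflow during the delay, so that case calls for a different argument.

\end{document}
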